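\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\A{{\mathcal A}}
\newcommand\V{{\mathcal V}}
\newcommand\F{{\mathcal F}}
\newcommand\G{{\mathcal G}}
\newcommand\WC{{\mathcal W}}
\newcommand\DD{{\mathcal D}}
\newcommand\BB{{\mathcal B}}
\newcommand\g{{\mathfrak g}}
\newcommand\fa{{\mathfrak a}}
\newcommand\ba{{\mathbf a}}
\newcommand\bS{{\mathbf S}}
\newcommand\bV{{\mathbf V}}
\newcommand\pd{\partial}
\newcommand\Ber{\mathrm{Ber}}
\newcommand\Tch{T^{\mathrm{ch}}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\DeclareMathOperator\tr{tr}
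\DeclareMathOperator\ch{ch}
\DeclareMathOperator\im{Im}
\DeclareMathOperator\Ker{Ker}
\DeclareMathOperator\Hom{Hom}

\begin{document}

\title[Realization of Harish-Chandra $W(m,n)$-modules]
{Free field realization of simple strong Harish-Chandra $W(m,n)$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A simple strong Harish-Chandra module for the Lie superalgebra $W(m+1,n)$ is known to be a quotient of a tensor module or a module of the highest weight type. We construct all modules of the second kind explicitly, for every $W(m+1,n)$ other than the Witt algebra and the centerless $N=2$ algebra. They are chiral tensor modules and modules of exact chiral forms, with one exception: for $W(1,2)$ the chiral de Rham complex becomes a bicomplex, and one has to compose its two differentials. We also obtain character formulas. For $m\ge1$ or $n\ge3$ our simplicity results hold for arbitrary simple $gl(m,n)$-modules, with no finiteness or weight assumption.
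\end{abstract}

\maketitle

\section{Introduction}

Let $\A=\C[t_1^{\pm1},\dots,t_m^{\pm1}]\otimes\Lambda(\xi_1,\dots,\xi_n)$, and let $W(m,n)$ be the Lie superalgebra of derivations of $\A$. Adding an even variable $t_0$, we get $\V=W(m+1,n)$. A $\V$-module is a \emph{strong Harish-Chandra module} if the elements $d_i=t_i\,\pd/\pd t_i$, $0\le i\le m$, act diagonally with finite-dimensional joint eigenspaces. The degree in $t_0$ gives a decomposition $\V=\V_-\oplus\V_0\oplus\V_+$ with $\V_0=W(m,n)\ltimes\A d_0$. For a simple $\V_0$-module $T$, let $L(T)$ be the simple quotient of the module induced from $T$, with $\V_+T=0$.

Billig, Futorny, Iohara and Kashuba \cite[Theorem 1]{BFIK} and, independently, Xue and L\"u \cite{XL} proved the following theorem, whose case $n=0$ is due to \cite{BF2}. \emph{Every simple strong Harish-Chandra $\V$-module is either a quotient of a tensor module, or a twist of some $L(T)$ by an element of $GL_{m+1}(\Z)$. Here $T$ is a simple quotient of a tensor $\V_0$-module associated with a simple finite-dimensional $gl(m,n)$-module.} This describes $L(T)$ only as a quotient by an unknown radical, and gives neither the action nor the weight multiplicities. Our goal is to replace the modules $L(T)$ with explicit ones.

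Free field representations of algebras of vector fields were constructed by Larsson \cite{La}, who included the super case, and by Billig \cite{B}. For $n=0$, following the partial results of \cite{BMZ}, Billig and Futorny \cite{BF1} proved that these modules are simple unless they are terms of the chiral de Rham complex of Malikov, Schechtman and Vaintrob \cite{MSV}. This is the closest earlier result. We treat an arbitrary number of odd variables, and we determine the simple constituents of the reducible modules as well.

Put $\kappa=m-n$. A simple $gl(m,n)$-module $V$ and a number $h$ determine a simple module $S(V,h)$ for the semidirect product of the Virasoro algebra with $\widehat{gl}(m,n)$ at level $1$. For $\lambda\in\C^m$, the \emph{chiral tensor module} is
$$\Tch(V,h,\lambda)=\F\otimes t^\lambda\A\otimes S(V,h),$$
where $\F$ is a Fock space and $\V$ acts by the fields (\ref{XD}) below.

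Let $\Ber$ be the one-dimensional $gl(m,n)$-module given by the supertrace. A special role belongs to the \emph{de Rham modules} (Definition \ref{defdR}). The finite-dimensional ones are the fibers of the bundles of differential forms, of integral forms and, for $n=1$, of pseudoforms. Let $U$ be a de Rham module on which the identity matrix acts by $k$, and let $p\in\Z$. We call the modules
$$\Omega(U,p,\lambda)=\Tch\Big(U\otimes\Ber^{-p},\ \frac{\kappa p(p+1)}2-pk,\ \lambda\Big)$$
\emph{exceptional}. For $(m,n)\neq(0,2)$ each of them is a term of a chiral de Rham complex. We denote by $Z(U,p,\lambda)\subset\Omega(U,p,\lambda)$ the image of the differential.

Our main result is the following.

\begin{theorem}\label{main}
Let $m\ge1$ or $n\ge2$. Every non-trivial simple strong Harish-Chandra $W(m+1,n)$-module is either a quotient of a tensor module or, up to a twist by $GL_{m+1}(\Z)$, one of the following:
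\begin{itemize}
\item[(1)] a non-exceptional module $\Tch(V,h,\lambda)$, where $V$ is a simple finite-dimensional $gl(m,n)$-module;
\item[(2)] if $(m,n)\ne(0,2)$, a module $Z(U,p,\lambda)$, where $U$ is a non-trivial finite-dimensional de Rham module and $p\in\Z$;
\item[(3)] if $(m,n)=(0,2)$, the unique simple submodule $Z(a,b)$ of $\Tch(V,-(a+1)b)$, where $V$ is the simple $gl_2$-module with highest weight $(a,b)\in\Z^2$, $a\ge b$.
\end{itemize}
Conversely, all modules \textup{(1)--(3)} are simple strong Harish-Chandra modules. The modules \textup{(1)} and \textup{(2)} remain simple if $V$ and $U$ are allowed to be infinite-dimensional.
\end{theorem}

Theorem \ref{char} gives explicit characters for the modules (2) and (3). For the modules (1) it expresses the character as an explicit product times $\ch S(V,h)$. Finding this last factor is a problem about affine superalgebras, which we do not address. The two algebras left out are the Witt algebra $W(1,0)$ and the centerless $N=2$ algebra $W(1,1)$. Our method does not apply to them; for their highest weight modules see \cite{IK,FST}.

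Odd variables change the answer in several ways. The single chiral de Rham complex is replaced by infinitely many, indexed by the picture number $p$ of \cite{FMS}. For $n=1$ the family (2) acquires a continuous parameter besides $\lambda$. For $W(1,2)$ the exceptional modules with finite-dimensional $V$ have length four.

From \cite{BF1} we take the plan of combining duality with a study of singular vectors. We carry out that study by means of Newton polytopes of correlation functions. No Sugawara construction enters this argument, so the cases $n=m$ and $n=m+1$ need no separate treatment.

The paper is organized as follows. Section 2 fixes notation, and Section 3 deals with tensor modules. We construct chiral tensor modules in Section 4 and study their singular vectors in Section 5. The exceptional modules are treated in Section 6 and, for $W(1,2)$, in Section 7. In Section 8 we compute characters and prove Theorem \ref{main}.

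\section{Definitions and Notations}

We always assume that $m\ge1$ or $n\ge2$. Modules are $\Z_2$-graded, and homomorphisms may be even or odd.

Let $E$ be the span of the derivations $d_1,\dots,d_m,\pd/\pd\xi_1,\dots,\pd/\pd\xi_n$, and let $E^*$ be the span of the dual coordinates $\log t_1,\dots,\log t_m,\xi_1,\dots,\xi_n$. To avoid signs, we extend scalars to an auxiliary Grassmann algebra with infinitely many generators. The letters $x,y$ denote even elements of the extension of $E$, and $r,s$ denote even elements of the extension of $E^*$. Formulas for homogeneous elements are recovered by comparing coefficients.

We write $\pd_x$ for the derivation $x$ and put $(r,x)=\pd_x(r)$. If the coefficients of $\log t_i$ in $r$ are integers, then $e^r$ lies in the extension of $\A$, and the coefficients of such elements span $\A$. We have
$$[e^r\pd_x,e^s\pd_y]=e^{r+s}\big((s,x)\pd_y-(r,y)\pd_x\big).$$
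Polynomials in $r$ form a free supercommutative algebra with $m$ even and $n$ odd generators. Hence, for a vector-valued homogeneous polynomial $f\neq0$ of degree $k$,
\begin{equation}\label{div}
(r,x)f(r)=0\ \text{ for all } r,x\quad\Longrightarrow\quad m=0\text{ and }k=n.
\end{equation}

We realize $\g=gl(m,n)$ by the linear vector fields $J(r,x)=r\pd_x$, so that
$$[J(r,x),J(s,y)]=(s,x)J(r,y)-(r,y)J(s,x).$$
On $\Ber$ the element $J(r,x)$ acts by $(r,x)$. The identity matrix $I$ acts by a scalar on every simple $\g$-module. The symbol $\tr$ always denotes contraction of an expression bilinear in the pair $s,x$. Thus $\tr J(s,x)=I$, $\tr\,(s,x)=\kappa$, and $\tr\,(r,x)f(s)=f(r)$ for linear $f$.

The eigenvalues of $-d_0$ are called \emph{energies}. Let $M=\bigoplus_{N\ge0}M_{h+N}$ be a $\V$-module graded by energy, with $M_h\ne0$. We call $M_h$ the \emph{top} and $N$ the \emph{depth}. A \emph{singular vector} is a non-zero homogeneous vector killed by $\V_+$. Let $M'=\bigoplus M_{h+N}^*$ be the graded dual, twisted by the automorphism $t_0\mapsto t_0^{-1}$. It has the same energies as $M$.

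\begin{lemma}\label{crit}
If the top $T$ of $M$ is a simple $\V_0$-module, and neither $M$ nor $M'$ has singular vectors of positive depth, then $M\cong L(T)$.
\end{lemma}

\begin{proof}
A non-zero submodule contains a singular vector, hence it contains $T$. Its annihilator in $M'$ then has no singular vectors, and so is zero.
\end{proof}

\section{Tensor modules}

Let $\DD$ be the algebra of differential operators generated by $\A$ and the $\pd_x$. For a $\g$-module $V$, the tensor module $T(V,h,\lambda)$ is the space $t^\lambda\A\otimes V$ with the $\V_0$-action
$$e^r\pd_x\mapsto e^r\big(\pd_x+J(r,x)\big),\qquad e^rd_0\mapsto-he^r.$$

\begin{definition}\label{defdR}
A de Rham module is a simple $\g$-module annihilated by all elements $\Theta=\big(J(r,x)-(r,x)\big)J(r,y)$.
\end{definition}

Let $\WC$ be the Weyl--Clifford superalgebra with odd generators $c_r,b_x$, linear in $r$ and $x$, and relations $c_r^2=b_x^2=0$, $b_xc_r+c_rb_x=(r,x)$. There is a homomorphism $U(\g)\to\WC$, $J(r,x)\mapsto c_rb_x$. The adjoint action of $I$ grades $\WC$, with $\deg c_r=1$ and $\deg b_x=-1$. We call a $\WC$-module $Y$ \emph{graded} if it is the sum of the eigenspaces $Y^k$ of $I$.

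For any $\g$-module $U$, let $U^\flat$ be the space of linear maps $\Phi:E^*\to U$ such that
$$J(r,x)\Phi(r)=(r,x)\Phi(r).$$

\begin{lemma}\label{dR}
\textup{(a)} The de Rham modules are precisely the non-zero components $Y^k$ of simple graded $\WC$-modules. Any such component determines $Y$.

\textup{(b)} The values of the maps in $U^\flat$ span a submodule of $U$ annihilated by all $\Theta$. If $U^\flat\ne0$, then $\g$ acts non-trivially on $U$.

\textup{(c)} Let $(m,n)\ne(0,2)$. If $U$ and $U\otimes\Ber^j$ are de Rham modules and $j>0$, then $j=1$ and $U$ is trivial.
\end{lemma}

\begin{proof}
(a) The map $U(\g)\to\WC^0$ is onto and kills $\Theta$. In the associated graded algebra of $U(\g)/(\Theta)$, the product $J(r_1,x_1)\cdots J(r_l,x_l)$ is skew in the $r_i$, and hence also in the $x_i$. So the component of degree $l$ is a quotient of $\Lambda^lE^*\otimes\Lambda^lE$, which is the corresponding component for $\WC^0$. Therefore $U(\g)/(\Theta)\cong\WC^0$. Non-zero components of a simple graded $\WC$-module are simple over $\WC^0$. Conversely, a simple $\WC^0$-module $U$ is a component of the unique simple quotient of $\WC\otimes_{\WC^0}U$.

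(b) The space $U^\flat$ is a submodule of $\Hom(E^*,U)$, so the values span a submodule. The operators $\bar J(r,x)=J(r,x)-(r,x)$ satisfy the relations of $\g$, and polarization gives $\bar J(r,y)\Phi(s)=-\bar J(s,y)\Phi(r)$. Hence
\begin{align*}
\bar J(r,x)\bar J(r,y)\Phi(s)&=-[\bar J(r,x),\bar J(s,y)]\Phi(r)\\
&=(r,y)\bar J(s,x)\Phi(r)=-(r,y)\bar J(r,x)\Phi(s),
\end{align*}
that is, $\Theta\Phi(s)=0$. The last claim follows from (\ref{div}).

(c) Subtracting the two relations $\Theta=0$ with $y=x$, we get
$$(r,x)\big(2J(r,x)+(j-1)(r,x)\big)=0\quad\text{on }U.$$
Multiplication by $(r,x)$ is injective on quadratic polynomials in $r,x$. This is clear for $m\ge1$. For $m=0$, $n\ge3$ it is the Lefschetz property of a symplectic form in an exterior algebra on $2n$ generators. So $J(r,x)=\frac{1-j}2(r,x)$ on $U$, and $\Theta=0$ gives $j^2=1$.
\end{proof}

Let $Y_+=\Lambda E^*$ and $Y_-=\Lambda E\otimes\Ber$ be the simple $\WC$-modules generated by a vector killed by all $b_x$, respectively by all $c_r$. For a de Rham module $U=Y^k$ put $U^\pm=Y^{k\pm1}$. By (a), $U^-=0$ if and only if $U$ is trivial, and then $Y=Y_+$. Likewise $U^+=0$ if and only if $U\cong\Ber$, and then $Y=Y_-$.

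If $U$ is a weight module, then so is $Y$. By the well-known description of simple weight modules for Weyl algebras, $Y$ is then the tensor product of a Clifford module of dimension $2^m$ and $n$ modules of the form
\begin{equation}\label{wt}
\C[c],\qquad \C[b],\qquad c^\nu\C[c^{\pm1}]\quad(\nu\notin\Z).
\end{equation}
Such a $U$ is finite-dimensional exactly when $Y=Y_\pm$ or $n=1$.

For weight modules the next lemma is contained in \cite{XW}. The proof uses the method of \cite{LLZ}.

\begin{lemma}\label{top}
\textup{(a)} For simple $V$, the $\V_0$-module $T(V,h,\lambda)$ is simple unless $h=0$ and $V$ is a de Rham module.

\textup{(b)} If $U$ is a non-trivial de Rham module, then the de Rham differential $d=\tr c_s\pd_x:T(U^-,0,\lambda)\to T(U,0,\lambda)$ has simple image.
\end{lemma}

\begin{proof}
Let $\varphi:t^\lambda\A\otimes V_1\to t^\lambda\A\otimes V_2$ be the identity in case (a), and $d$ in case (b). It is a non-zero homomorphism. Let $T\ne0$ be a submodule of its image, and put
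$$\BB=\{u\in\Hom(V_2,V_1)\mid\varphi(\A uT)\subset T\}.$$
For $u\in\BB$, the operators $(e^{s-r}\pd_x)\circ\varphi e^ru$ and $\varphi e^{s-r}u\circ(e^r\pd_x)$ preserve $T$ and are polynomial in $r$. Their linear parts are $\varphi e^s((r,x)-J(r,x))u$ and $\varphi e^suJ(r,x)$. So $\BB$ is a $U(\g)$-bimodule. If $\BB\ne0$, its common kernel in $V_2$ is zero. Then $\A\BB T$ is a non-zero submodule of the simple $\DD\otimes U(\g)$-module $t^\lambda\A\otimes V_1$, and hence $T=\im\varphi$.

It remains to see that $\BB\neq0$. In case (a), we have $1\in\BB$ if $h\ne0$. Also $\Theta\in\BB$, since the part of $(e^{s-r}\pd_x)\circ(e^r\pd_y)$ quadratic in $r$ is $-e^s\Theta$. In case (b), Cartan's formula shows that $e^r\pd_x$ acts on $T$ as $d\circ e^rb_x$, so $b_x\in\BB$.
\end{proof}

\section{Chiral tensor modules}

Consider operators $\beta_x(j),\gamma_r(j)$, $j\ne0$, whose only non-zero brackets are $[\beta_x(j),\gamma_r(-j)]=(r,x)$. Let $\F$ be their Fock module, with the vacuum killed by the modes with $j>0$. On the tensor product of $\F$ with a $\DD$-module we set $\beta_x(0)=\pd_x$ and
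\begin{gather*}
\beta_x(z)=\sum_j\beta_x(j)z^{-j-1},\qquad\gamma_r'(z)=-\sum_{j\ne0}j\gamma_r(j)z^{-j-1},\\
e^r(z)=e^r\exp\sum_{j\ne0}\gamma_r(j)z^{-j}.
\end{gather*}
These fields make $P=\F\otimes\A$ into the vertex superalgebra of chiral differential operators, and every such tensor product into a $P$-module. For a function $f$ of the fields $e^r,\gamma'_s$, the product $:\!\beta_xf\!:$ has the modes $\beta_x(j)$, $j<0$, on the left of $f$ and the other modes on the right.

The ghost vertex superalgebra $G$ is generated by the odd fields $c_r(z)=\sum c_r(j)z^{-j}$ and $b_x(z)=\sum b_x(j)z^{-j-1}$, whose only non-zero anticommutators are $[b_x(j),c_r(-j)]=(r,x)$. By Wick's theorem, the modes of
$$J(r,x)(z)=\,:\!c_rb_x\!:\,=\sum J(r,x)_jz^{-j-1},\qquad L(z)=\tr:\!c'_sb_x\!:\,=\sum L_jz^{-j-2}$$
satisfy
\begin{align*}
[J(r,x)_i,J(s,y)_j]&=[J(r,x),J(s,y)]_{i+j}+i\delta_{i,-j}(s,x)(r,y),\\
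[L_i,J(r,x)_j]&=-jJ(r,x)_{i+j}-\tfrac12i(i+1)\delta_{i,-j}(r,x),\\
[L_i,L_j]&=(i-j)L_{i+j}-\tfrac16\kappa(i^3-i)\delta_{i,-j}.
\end{align*}
Let $\fa$ be the abstract Lie superalgebra with these relations. Its central element $1$ will always act as the identity.

Let $\bS=\bigoplus_{N\ge0}\bS_{h+N}$ be an $\fa$-module graded by $L_0$, with a commuting action of $\DD$. Define fields on $\F\otimes\bS$ by
\begin{equation}\label{XD}
\begin{split}
X(r,x)&=\;:\!\beta_xe^r\!:+\,e^rJ(r,x)=\sum X(r,x)_jz^{-j-1},\\
D(r)&=e^rL+\tr\big(:\!\beta_x\gamma_s'e^r\!:+\,\gamma'_se^rJ(r,x)\big)=\sum D(r)_jz^{-j-2}.
\end{split}
\end{equation}
The following is a form of the constructions in \cite{La,B}. We include a short proof.

\begin{proposition}\label{real}
The assignments $t_0^je^r\pd_x\mapsto X(r,x)_j$ and $t_0^je^rd_0\mapsto-D(r)_j$ define an action of $\V$ on $\F\otimes\bS$.
\end{proposition}

\begin{proof}
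We first work in $P\otimes G$. The operator $Q=\sum_j\tr c_s(j)\beta_x(-j)$ is an odd derivation with $Q^2=0$. For $\iota(r,x)=e^rb_x$ and $\iota(r)=\tr\gamma_s'e^rb_x$ we have
\begin{equation}\label{cartan}
X(r,x)=[Q,\iota(r,x)],\qquad D(r)=[Q,\iota(r)].
\end{equation}
Only single contractions occur in the following operator products:
\begin{align*}
X(r,x)(z)\,\iota(s,y)(w)&\sim\frac{(s,x)\iota(r+s,y)(w)-(r,y)\iota(r+s,x)(w)}{z-w},\\
D(r)(z)\,\iota(s,y)(w)&\sim\frac{\iota(r+s,y)(z)}{(z-w)^2}-\frac{(r,y)\iota(r+s)(w)}{z-w},\\
D(r)(z)\,\iota(s)(w)&\sim\frac{2\iota(r+s)(w)}{(z-w)^2}+\frac{\pd_w\iota(r+s)(w)}{z-w}.
\end{align*}
Applying $Q$ and taking modes, we get the relations of $\V$:
\begin{align*}
[X(r,x)_i,X(s,y)_j]&=(s,x)X(r+s,y)_{i+j}-(r,y)X(r+s,x)_{i+j},\\
[D(r)_i,X(s,y)_j]&=-jX(r+s,y)_{i+j}-(r,y)D(r+s)_{i+j},\\
[D(r)_i,D(s)_j]&=(i-j)D(r+s)_{i+j}.
\end{align*}

Now let $V_\fa$ be the universal vertex superalgebra of $\fa$. Let $R\subset V_\fa$ be spanned by the vacuum and by $J(r,x)$, $L$ and their derivatives. Each field (\ref{XD}) is a sum of an element of $P\otimes1$ and of elements $f\otimes\rho$, where $\rho\in R$ and $f$ lies in the commutative vertex subalgebra generated by $\A$. So the singular parts of their operator products lie in $P\otimes R$. The map $V_\fa\to G$ is injective on $R$. Hence the relations hold in $P\otimes V_\fa$, and so on $\F\otimes\bS$.
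\end{proof}

For a simple $\g$-module $V$, let $S(V,h)$ be the simple graded $\fa$-module with top $V$, on which $L_0=h$. Taking $\bS=t^\lambda\A\otimes S(V,h)$, we obtain $\Tch(V,h,\lambda)$. By (\ref{XD}), its top is $T(V,h,\lambda)$.

\begin{lemma}\label{dual}
We have $(\F\otimes\bS)'\cong\F\otimes\bS'$. Here $\bS'$ is the graded dual of $\bS$, on which $f\in\A$, $\pd_x$, $L_j$, $J(r,x)_j$ act by the transposes of $f$, $-\pd_x$, $L_{-j}$, $\delta_{j,0}(r,x)-J(r,x)_{-j}$.
\end{lemma}

\begin{proof}
Take the contragredient $P\otimes V_\fa$-module \cite[\S5.2]{FHL} with respect to the conformal vector $D(0)$. If $v$ is quasi-primary of weight $\Delta$, its mode $v_j$ acts there by the transpose of $(-1)^\Delta v_{-j}$. The vectors $e^r,\gamma'_r,\beta_x,L$ are quasi-primary, while $D(0)_1J(r,x)=-(r,x)$. This identifies the contragredient module with $\F\otimes\bS'$. The operator products above show that $X(r,x)$ and $D(r)$ are quasi-primary too, so $\V$ acts on it as on $(\F\otimes\bS)'$.
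\end{proof}

For $m=0$ we omit $\lambda$. In this case we also need the spectral flow, which is the automorphism $\sigma$ of $W(1,n)$ induced by $\xi_l\mapsto t_0\xi_l$.

\begin{lemma}\label{flow}
Let $m=0$, and let $I$ act on $V$ by $\alpha$. Then $\Tch(V,h)^\sigma\cong\Tch(V\otimes\Ber,h+\alpha)$. In particular, $\Omega(U,p)^\sigma\cong\Omega(U,p-1)$.
\end{lemma}

\begin{proof}
Put $\gamma_r(0)=r$ and $\gamma_r(z)=\sum\gamma_r(j)z^{-j}$. The substitution
$$\gamma\mapsto z\gamma,\qquad\beta\mapsto z^{-1}\beta,\qquad J(r,x)\mapsto J(r,x)+z^{-1}(r,x),\qquad L\mapsto L+z^{-1}I$$
preserves all commutation relations. It twists the fermionic Fock module $P$ into an isomorphic module, and $S(V,h)$ into $S(V\otimes\Ber,h+\alpha)$.

Let $f$ be $e^r$ or $\gamma_s'e^r$, and let $\tilde f$ be its image. Then $:\!\beta_xf\!:$ is sent to
$$z^{-1}\big(:\!\beta_x\tilde f\!:-\,[\beta_x(-1),\tilde f]\big)=z^{-1}\big(:\!\beta_x\tilde f\!:-\,(r,x)\tilde f\big).$$
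The last term cancels against the shift of $J(r,x)$. Hence $X(r,x)\mapsto z^{-1}X(zr,x)$ and $D(r)\mapsto D(zr)+z^{-1}X_\Xi(zr)$, where $X_\Xi(r)$ is the field attached to $e^r\Xi$ with $\Xi=\sum\xi_l\,\pd/\pd\xi_l$. This agrees with $\sigma(e^r\pd_x)=t_0^{-1}e^{t_0r}\pd_x$ and $\sigma(e^rd_0)=e^{t_0r}(d_0-\Xi)$.
\end{proof}

\section{Singular vectors}

The key step of the paper is the following.

\begin{proposition}\label{sing}
Let $\bS$ be as in Section 4, with top $\bV=\bS_h$, and let $I_0$ act on $\bS$ by a scalar $\alpha$. Assume that every vector of $\bS$ killed by the positive modes of $\fa$ lies in $\bV$. If $m=0$, assume also that $\operatorname{Re}\alpha<2$. If $\F\otimes\bS$ has a singular vector of depth $N\ge1$, then
$$(\bV\otimes\Ber^N)^\flat\ne0\qquad\text{and}\qquad h=-N\alpha-\tfrac12\kappa N(N-1).$$
\end{proposition}

\begin{proof}
\emph{Step 1: the equations.} Let $v$ be such a vector. It is killed by $X(0,x)_j=\beta_x(j)$ for $j>0$, so it is a polynomial in the $\beta_x(-j)$ with coefficients in $\bS$. Let $d$ be its degree and $w$ its homogeneous part of degree $d$. Put $u=z^{-1}$, $\theta=u\pd_u$ and
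\begin{gather*}
a_r(u)=\sum_{j>0}\gamma_r(j)u^j,\qquad B_x(u)=\sum_{j>0}\beta_x(-j)u^{-j},\\
\hat J_{r,x}(u)=\sum_jJ(r,x)_ju^j,\qquad\hat L(u)=\sum_jL_ju^j.
\end{gather*}
We write $\equiv0$ if a series has no positive powers of $u$. Thus $zX(r,x)(z)v\equiv0$ and $z^2D(r)(z)v\equiv0$.

The creation modes of $\gamma_s'$ contribute to $D(r)(z)v$ the contraction of a power series in $z$ with $X(r,x)(z)v$, so they may be dropped. In both conditions we may also cancel the invertible power series $e^r\exp\sum_{j>0}\gamma_r(-j)z^j$. This leaves
$$(B_x+\pd_x+\hat J_{r,x})e^{a_r}v\equiv0,\qquad\big(\hat L-\tr\,(B_x+\pd_x+\hat J_{r,x})(\theta a_s)\big)e^{a_r}v\equiv0.$$
The left sides are polynomial in $r$. Separating the degrees in $r$ and taking the leading terms in $\beta$, we obtain
\begin{gather}
(B_xa_r^k+k\hat J_{r,x}a_r^{k-1})w\equiv0\qquad(k\ge1),\label{Xk}\\
(\hat L-\tr B_x\theta a_s)w\equiv0,\label{D0}\\
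\big((\hat L-\tr B_x\theta a_s)a_r-\tr\hat J_{r,x}\theta a_s\big)w\equiv0.\label{D1}
\end{gather}

For an operator $A$, let $\la A\ra$ be the component of $Aw$ in $1\otimes\bV$. By (\ref{Xk}) with $k=1$ and by (\ref{D0}), the span of the coefficients of $w$ in $\bS$ is stable under the positive modes of $\fa$. So it meets $\bV$ non-trivially, and
$$\la a_{r_1}(u_1)\cdots a_{r_d}(u_d)\ra\neq0.$$
This is a homogeneous polynomial of degree $N$ in the $u_i$. In particular $d\ge1$.

Let $\ba=\prod_ia_{r_i}(u_i)$ be a finite product, and let $\ba_i$ be the same product with the $i$-th factor omitted. We have $[a_{r_i}(u_i),B_x(u)]=-(r_i,x)\sum_{j>0}(u_i/u)^j$. Applying $\ba$ to (\ref{Xk}) and taking the positive powers of $u$, we get
\begin{equation}\label{ward}
\begin{split}
k\la\hat J_{r,x}(u)a_r(u)^{k-1}\ba\ra&-\delta_{k,1}J(r,x)\la\ba\ra\\
&=\sum_i(r_i,x)\,\frac{u_i\la a_r(u)^k\ba_i\ra-u\la a_r(u_i)^k\ba_i\ra}{u-u_i}.
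\end{split}
\end{equation}

\emph{Step 2: a maximal cluster.} From now on let $k\geq 1$ be the largest integer such that $H=\la a_r(u)^k\ba\ra\ne0$, where $\ba$ has $d-k$ factors. By polarization, $\la A\ra=0$ whenever $A$ is a product of fields $a$ with $k+1$ factors at the same point. Hence $H$ is divisible by each $u-u_i$, and (\ref{ward}) for $k+1$ gives
\begin{equation}\label{van}
\la\hat J_{r,x}(u)a_r(u)^k\ba\ra=0.
\end{equation}
Consider the polynomials $C_i=u_iH/(u_i-u)$. Let $\tilde C_i(s)$ be obtained from $C_i$ by interchanging $u$ with $u_i$ and setting $r_i=s$. In (\ref{ward}) replace $\ba$ by $a_s(u')\ba$ and let $u'\to u$. The result is
\begin{equation}\label{lim}
\begin{split}
k\la\hat J_{r,x}(u)a_r(u)^{k-1}a_s(u)\ba\ra&-\delta_{k,1}J(r,x)\la a_s(u)\ba\ra\\
&=(s,x)(\theta-1)H-\sum_i(r_i,x)\tilde C_i(s).
\end{split}
\end{equation}
For $s=r$, in view of (\ref{van}), this becomes
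\begin{equation}\label{key}
\big((r,x)(\theta-1)+\delta_{k,1}J(r,x)\big)H=\sum_i(r_i,x)\tilde C_i(r).
\end{equation}

\emph{Step 3: $k=1$.} Suppose that $k\ge2$. Let $\mathcal N$ be the Newton polytope of $H$ in the variables $u_0=u,u_1,\dots,u_{d-k}$. Call a point of $\mathcal N$ \emph{extreme} if it has maximal Euclidean norm. Extreme points are vertices, so they are exponents of $H$.

The polytope $\mathcal N$ is the Minkowski sum of the Newton polytopes of $H/(u_i-u)$ and $u_i-u$. So if $\omega$ is an exponent of $H/(u_i-u)$, then $\omega+\epsilon_0$ and $\omega+\epsilon_i$ both lie in $\mathcal N$, where the $\epsilon_j$ are the unit vectors. Comparing their norms, we see that
\begin{equation}\label{ext}
\begin{split}
&\text{an extreme exponent $\nu$ of $C_i$ has $\nu_0<\nu_i$,}\\
&\text{an extreme exponent $\nu$ of $H-C_i=uH/(u-u_i)$ has $\nu_i<\nu_0$.}
\end{split}
\end{equation}

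Choose an extreme point $\nu$ with $\nu_0$ minimal, and let $H_\nu\ne0$ be the corresponding coefficient of $H$. Note that $\nu_0\ge k$. The exponent $\nu$ does not occur in $\tilde C_i(s)$. Otherwise, interchanging $\nu_0$ and $\nu_i$ would give an extreme exponent of $C_i$, whose zeroth coordinate is less than $\nu_0$ by (\ref{ext}). Now (\ref{key}) gives $(\nu_0-1)(r,x)H_\nu=0$. By (\ref{div}), we must have $m=0$ and $k=n$.

In this case we compute in two ways the coefficient with exponent $\nu$ in $K=\tr\la\hat J_{s,x}(u)a_r(u)^k\ba\ra$. By the polarization of (\ref{van}), the left side of (\ref{lim}) equals $-\la\hat J_{s,x}(u)a_r(u)^k\ba\ra$. So the coefficient is $-\kappa(\nu_0-1)H_\nu=n(\nu_0-1)H_\nu$. On the other hand, contract the case $k=1$ of (\ref{ward}) and specialize $n$ of its $d$ factors to $a_r(u)$. This gives
$$K=(\alpha+\theta-n)H-\sum_i(H-C_i).$$
By (\ref{ext}), the coefficient with exponent $\nu$ in $H-C_i$ is $0$ or $H_\nu$. Hence $\alpha-(n-1)\nu_0$ is a non-negative integer, and $\alpha\ge n(n-1)\ge2$. This contradicts our assumption.

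\emph{Step 4: $d=1$.} Suppose that $d\ge2$. Let $(u-u_1)^l$, $l\ge1$, be the highest power of $u-u_1$ dividing $H$, and let $\Psi(r,r_1)\neq0$ be the quotient evaluated at $u_1=u$. Since $k=1$, the function $H$ is symmetric in all of its $d$ pairs of arguments. Therefore $\Psi(r,s)=(-1)^l\Psi(s,r)$, and $\tilde C_i(r)$ is divisible by $(u-u_1)^l$ for $i\ge2$. The terms of order $l-1$ in (\ref{key}) give
$$l\,(r,x)\Psi(r,s)=(s,x)\Psi(r,r).$$
If $l$ is odd, the right side vanishes. If $l$ is even, then $s=r$ gives $(r,x)\Psi(r,r)=0$, and by polarization the right side equals $-2(r,x)\Psi(r,s)$. In both cases $(r,x)\Psi(r,s)=0$, which contradicts (\ref{div}).

\emph{Step 5: conclusion.} We now have $H=\Phi(r)u^N$ with $\Phi\ne0$, and (\ref{key}) reads
$$\big(J(r,x)+(N-1)(r,x)\big)\Phi(r)=0.$$
This means that $\Phi\in(\bV\otimes\Ber^N)^\flat$. Polarizing and contracting, we get
$$\tr J(r,x)\Phi(s)=-\big(\alpha+(N-1)(\kappa+1)\big)\Phi(r).$$
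Put $\Sigma=\sum_{0<j<N}u_1^ju^{N-j}$. From (\ref{D0}) and (\ref{ward}) we obtain
\begin{align*}
\la\hat L(u)a_r(u_1)\ra&=(hu_1^N-N\Sigma)\Phi(r),\\
\la\hat J_{r,x}(u)a_s(u_1)\ra&=u_1^NJ(r,x)\Phi(s)+\Sigma\,(s,x)\Phi(r).
\end{align*}
Equation (\ref{D1}) says that $\la\hat L(u)a_r(u)\ra=\tr\la\hat J_{r,x}(u)\theta a_s(u)\ra$. Hence
$$h-N(N-1)=-N\big(\alpha+(N-1)(\kappa+1)\big)+\tfrac12\kappa N(N-1),$$
which is the stated formula for $h$.
\end{proof}

\begin{corollary}\label{cor}
Let $M=\Tch(V,h,\lambda)$ and $N\geq1$, and let $I$ act on $V$ by $\alpha$.

\textup{(a)} Assume $m\ge1$ or $\operatorname{Re}\alpha<2$. If $M$ has a singular vector of depth $N$, then $U=V\otimes\Ber^N$ is a non-trivial de Rham module and $M=\Omega(U,N,\lambda)$.

\textup{(b)} Assume $m\ge1$ or $\operatorname{Re}\alpha>-n-2$. If $M'$ has a singular vector of depth $N$, then $U=V\otimes\Ber^{-N}$ is a de Rham module other than $\Ber$, and $M=\Omega(U,-N,\lambda)$.
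\end{corollary}

\begin{proof}
Part (a) follows from Proposition \ref{sing} and Lemma \ref{dR}(b).

For (b), apply them to the module $\bS'$ of Lemma \ref{dual}. Its hypothesis on positive modes holds because $S(V,h)$ is generated by its top, and $I_0$ acts by $\kappa-\alpha$. We get the required value of $h$. We also get a non-zero submodule of $(t^\lambda\A\otimes U)^*\otimes\Ber$ killed by all $\Theta$, and the action of $\g$ on this space is non-trivial. Here $\Theta$ acts by the transpose of $\Theta$ with $x,y$ interchanged. So all $\Theta$ kill a non-zero quotient of the $\g$-module $t^\lambda\A\otimes U$, and such a quotient is a sum of copies of $U$.
\end{proof}

\begin{theorem}\label{generic}
For every simple $\g$-module $V$, a non-exceptional module $\Tch(V,h,\lambda)$ is simple and is isomorphic to $L(T(V,h,\lambda))$.
\end{theorem}

\begin{proof}
The top is simple by Lemma \ref{top}(a). If $m=0$, spectral flow preserves the set of exceptional modules and shifts $\alpha$ by $-n$. So in proving simplicity we may then assume that $-n<\operatorname{Re}\alpha\le0$. Now apply Corollary \ref{cor} and Lemma \ref{crit}.
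\end{proof}

\section{Chiral de Rham complexes}

Let $Y$ be a simple graded $\WC$-module and let $p\in\Z$. Let $c_r(p)$ and $b_x(-p)$ act on $Y$ as $c_r$ and $b_x$, and let $c_r(p+j)$ and $b_x(-p+j)$ act by zero for $j>0$. The induced module $\G=\G(Y,p)$ is simple over the algebra of ghost modes. We have
\begin{equation}\label{pic}
\G(Y_+,p)\cong\G(Y_-,p+1).
\end{equation}
Reordering the modes in $J(r,x)_0$ and $L_0$, we find that on $Y$
$$J(r,x)_0=c_rb_x-p\,(r,x),\qquad L_0+pI_0=-\tfrac12\kappa p(p-1).$$
The operators $c_r(p-j)$ and $b_x(-p-j)$ raise $L_0+pI_0$ by $j$. Let $\G^k$ be the eigenspace of $I_0+p\kappa$ with eigenvalue $k$. If $Y^k\ne0$, then the top of the $\fa$-module $\G^k$ is $Y^k\otimes\Ber^{-p}$, with $L_0=\frac12\kappa p(p+1)-pk$.

The $\V$-modules $\mathcal C^k=\F\otimes t^\lambda\A\otimes\G^k$ form a complex with the differential $Q$. By (\ref{cartan}), $Q$ is a homomorphism and $\V$ acts trivially on the cohomology $\mathcal H^k$. For $m=0$, the substitution in Lemma \ref{flow} is induced by $c\mapsto zc$, $b\mapsto z^{-1}b$ and fixes $Q$. So $\sigma$ takes the complex for $(Y,p)$ to the complex for $(Y,p-1)$.

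\begin{lemma}\label{coh}
Let $Y$ be a weight module, and let $n'$ be the number of its factors $\C[b]$ in \textup{(\ref{wt})}. If $\lambda\in\Z^m$ and $Y$ has no factor $c^\nu\C[c^{\pm1}]$, then $\dim\mathcal H^k=\binom m{k-mp+n'}$. Otherwise the complex is exact. For $m=0$ and $Y=Y_+$, the cohomology is represented by a vector in $P\otimes Y_+^0$.
\end{lemma}

\begin{proof}
The complex is a restricted tensor product, over all coordinates and all $j\in\Z$, of two-term complexes with differentials $c(j)\beta(-j)$.

For an even coordinate and $j\ne0$, the cohomology is spanned by one vector, which is killed by $c(j)$ if $j>0$ and by $b(-j)$ if $j<0$. For $j=0$ we get the de Rham complex of $t_i^{\lambda_i}\C[t_i^{\pm1}]$. So this coordinate contributes one class in each of the degrees $p$ and $p+1$ if $\lambda_i\in\Z$, and none otherwise.

For an odd coordinate, the cohomology is the sum of the kernel and the cokernel of $c(j)$ on one of the modules (\ref{wt}). It is zero for the third module and is spanned by the class of $1$ for the first two. So this coordinate contributes one class of degree $0$ if its factor in $Y$ is $\C[c]$, and of degree $-1$ if the factor is $\C[b]$.
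\end{proof}

For the rest of this section let $(m,n)\ne(0,2)$.

\begin{lemma}\label{sector}
If $U=Y^k\ne0$, then $\mathcal C^k\cong\Omega(U,p,\lambda)$.
\end{lemma}

\begin{proof}
We must show that $\G^k$ is a simple $\fa$-module. The vertex subalgebra $\Ker I_0\subset G$ is generated by the currents $J(r,x)$. This is classical for $n=0$. It is proved in \cite[\S3]{KW} for $m\ge1$, and in \cite[Theorem 3.1]{AP} for $m=0$, $n\ge3$.

Hence an $\fa$-submodule of $\G^k$ is stable under the modes of all fields $:\!(\pd^lc_r)b_x\!:$. These modes have the form $\sum_if_l(i):\!c_r(i)b_x(j-i)\!:$, where $f_l$ is a polynomial of degree $l$. Only finitely many of the products act non-trivially on a given vector. So the submodule is stable under each $c_r(i)b_x(j)$. These products generate the degree zero part of the algebra of ghost modes, over which $\G^k$ is simple.
\end{proof}

For a non-trivial de Rham module $U$ we can now define
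$$Z(U,p,\lambda)=\im\big(Q:\Omega(U^-,p,\lambda)\to\Omega(U,p,\lambda)\big).$$

\begin{theorem}\label{exact}
Let $(m,n)\ne(0,2)$, let $U$ be a non-trivial de Rham module, and let $h$ be the lowest energy of $\Omega(U,p,\lambda)$. Then $Z(U,p,\lambda)\cong L(T)$, where $T$ is the simple $\V_0$-module
$$T=\begin{cases}T(U^-\otimes\Ber^{-p},h+p,\lambda),&p>0,\\ d\,T(U^-,0,\lambda),&p=0,\\ T(U\otimes\Ber^{-p},h,\lambda),&p<0.\end{cases}$$
Every exceptional module $\Omega$ has submodules $Z\subset K$ such that $Z$ and $\Omega/K$ are simple modules of this form and $\V$ acts trivially on $K/Z$.
\end{theorem}

\begin{proof}
We know that $U$ is non-trivial and $U^-\not\cong\Ber$. By Lemma \ref{dR}(c), the $\g$-modules appearing in $T$ for $p\ne0$ are not de Rham modules. So $T$ is simple by Lemma \ref{top}. The module $Z=Z(U,p,\lambda)$ is non-zero, because $[Q,e^r(z)]=c_r(z)e^r(z)$ and $c_r(p)U^-\ne0$. The lowest energy of $\Omega(U^-,p,\lambda)$ is $h+p$. Hence the energies of $Z$ lie in $h_*+\Z_{\geq0}$, where $h_*=h+\max(p,0)$.

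Let $I$ act on $U\otimes\Ber^{-p}$ by $\alpha$. Assume first that $m\ge1$ or $-n<\operatorname{Re}\alpha\le0$. By Corollary \ref{cor} and Lemma \ref{dR}(c), a singular vector of positive depth in $\Omega(U,p,\lambda)$ has depth $p$, and one in $\Omega(U^-,p,\lambda)'$ has depth $-p$. Therefore all singular vectors of $Z\subset\Omega(U,p,\lambda)$ and of $Z'\subset\Omega(U^-,p,\lambda)'$ have energy $h_*$. The component $Z_{h_*}$ is a quotient of $T$ if $p\ge0$, and a submodule of $T$ if $p<0$. By Lemma \ref{crit}, $Z\cong L(T)$.

For $m=0$ and arbitrary $\alpha$, spectral flow now shows that $Z$ is simple. To identify its top, it suffices to see that $Z_{h_*}\ne0$. The vector $Q(f\otimes v)$, with $f\in P$ and $v\in U^-$, has the component $\tr c_s(p)\beta_x(-p)(f\otimes v)$ in $P\otimes U$. This is non-zero for a suitable $v$ and a suitable $f$ of energy $\max(-p,0)$.

Finally, by Lemma \ref{sector}, an exceptional module is a term $\mathcal C^k$ of a complex. Take $Z=\im Q$ and $K=\Ker Q$ in it. The differentials entering and leaving $\mathcal C^k$ are both of the type just considered; if $Y^{k-1}=0$ or $Y^{k+1}=0$, use (\ref{pic}) to see this.
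\end{proof}

\section{Exceptional $W(1,2)$-modules}

Let $(m,n)=(0,2)$. Write $V(a,b)$ for the simple $gl_2$-module with highest weight $(a,b)$, so that $E^*=V(1,0)$ and $\Ber=V(-1,-1)$. The finite-dimensional de Rham modules are the $V(a,b)$ with integers $a\ge b$ such that $b=0$ or $a=-1$. Hence the exceptional modules with finite-dimensional top are
$$M(a,b)=P\otimes S(a,b),\qquad S(a,b)=S\big(V(a,b),h(a,b)\big),\qquad h(a,b)=-(a+1)b,$$
where $a\ge b$ are integers. Modules indexed by $a<b$ are zero by convention. Lemmas \ref{dual} and \ref{flow} give
$$M(a,b)'\cong M(-b-1,-a-1),\qquad M(a,b)^\sigma\cong M(a-1,b-1).$$
The energy spaces are finite-dimensional, so multiplicities of simple subquotients are well defined.

Lemma \ref{sector} fails here. Instead there is a decomposition
\begin{equation}\label{dec}
\G(Y_+,p)=\bigoplus_{a\ge p\ge b}S(a,b)
\end{equation}
into modules that are already simple over $\widehat{gl}_2$, with $S(a,b)\subset\G^{a+b-2p}$. For $p=0$ this is the known decomposition of the rank two $\beta\gamma$-system; see \cite[Remark 3.3]{KW} and \cite{ADS}, and see \cite[\S2]{AP} for the fact that $L$ is expressed through the currents. Other values of $p$ follow by spectral flow.

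\begin{lemma}\label{bi}
There are homomorphisms $\varphi_1:M(a,b)\to M(a+1,b)$ and $\varphi_2:M(a,b)\to M(a,b+1)$, non-zero whenever the source and the target are non-zero, with the following properties. In the complex for $(Y_+,p)$, the differential $Q$ is a linear combination, with non-zero coefficients, of all the maps $\varphi_i$ between its summands. We have $\varphi_1^2=\varphi_2^2=0$. For $a>b$, the map $\varphi_1\varphi_2$ is a non-zero multiple of $\varphi_2\varphi_1$ on $M(a-1,b-1)$.
\end{lemma}

\begin{proof}
We have $[J(r,x)_i,c_s(j)]=(s,x)c_r(i+j)$. So a component of $c(z)$ from $S(a,b)$ to $S(a',b')$ is determined by its matrix coefficients between the tops, which form a $\g$-map $E^*\otimes V(a,b)\to V(a',b')$. Thus it vanishes unless $(a',b')$ is $(a+1,b)$ or $(a,b+1)$, and up to a scalar it does not depend on $p$.

These components are non-zero whenever both summands occur in (\ref{dec}). Indeed, $\G(Y_+,p)$ is a polynomial ring, on which $c_{\xi_1}(p)$ is injective and $c_{\xi_1}(p+1)$ is surjective. If $b<p$, the first operator takes the top of $S(a,b)$ to energy $h(a,b)-p<h(a+1,b)$, and hence into $S(a,b+1)$. The second operator reaches the top of $S(a+1,b)$ from energy $h(a+1,b)+p+1<h(a+1,b-1)$, and hence from $S(a,b)$.

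This defines the $\varphi_i$. The relations follow from $Q^2=0$ for suitable $p$.
\end{proof}

\begin{theorem}\label{W12}
The module $M(a,b)$ has a unique simple submodule $Z(a,b)$, and $Z(a,b)=\varphi_2\varphi_1M(a-1,b-1)$. The composition factors of $M(a,b)$ are
$$Z(a,b),\quad Z(a+1,b),\quad Z(a,b+1),\quad Z(a+1,b+1),$$
except that for $a=b$ the factor $Z(a,b+1)$ is replaced by the trivial module $\C$.
\end{theorem}

\begin{proof}
\emph{Step 1.} If $a\le-2$, then $M(a,b)$ has no singular vectors of positive depth by Corollary \ref{cor}(a). Since $h(a,b)\ne0$, its top is simple and determines $V(a,b)$. By spectral flow, every $M(a,b)$ therefore has a simple submodule $Z(a,b)$ that lies in all non-zero submodules and has multiplicity one. The modules $Z(a,b)$ are non-trivial and pairwise non-isomorphic. By duality, $M(a,b)$ has a greatest proper submodule $R(a,b)$.

\emph{Step 2.} We claim that $\varphi_2\varphi_1:M(a-1,b-1)\to M(a,b)$ has image $Z(a,b)$, and hence kernel $R(a-1,b-1)$. By spectral flow we may assume that $a+b\in\{0,1\}$, so that $a\ge0\ge b$. The top $T$ of $M(a,b-1)$ has energy $h(a,b)+a+1\ne0$. So $T$ is simple, and $L(T)$ has multiplicity one in $M(a,b-1)$.

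By Corollary \ref{cor}(a), the singular vectors of $M(a,b)$ have depth $0$ or $a+1$. As $Z(a,b)\subset\im\varphi_2$, the top of $Z(a,b)$ is $\varphi_2(T)$, and $Z(a,b)\cong L(T)$. The same argument applies to the transpose $M(-b,-a-1)\to M(-b,-a)$ of $\varphi_1$. It shows that the simple quotient of $M(a-1,b-1)$ is $L(T)$ as well.

Thus $L(T)$ occurs both in $\im\varphi_1\subset M(a,b-1)$ and in $M(a,b-1)/\Ker\varphi_2$. By multiplicity one, $\varphi_2\varphi_1\ne0$. Its image has $Z(a,b)$ both as its unique simple submodule and as a quotient, so it equals $Z(a,b)$ by Step 1.

\emph{Step 3.} In $M(a,b)$ put $K(a,b)=\Ker\varphi_1\cap\Ker\varphi_2$ and $B(a,b)=\im\varphi_1+\im\varphi_2$. Comparing simple submodules and simple quotients, we see that no non-zero $\varphi_i$ is injective or surjective. So $Z(a,b)\subset K(a,b)$ and $B(a,b)\subset R(a,b)$. By Step 2 and Lemma \ref{bi}, for all $a\ge b$ we have
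\begin{align}
\varphi_1R(a,b)&\subset K(a+1,b),&\varphi_1B(a,b)&=Z(a+1,b),\label{f1}\\
\varphi_2R(a,b-1)&=K(a,b)\cap\im\varphi_2,&\varphi_2B(a,b-1)&=Z(a,b).\label{f2}
\end{align}

Let $a>b$. By Lemma \ref{coh}, the complexes with $p=b$ and $p=a$ are exact in the degree containing $M(a,b)$. In the first, $\varphi_1$ is the only map leaving $M(a,b)$, so $\Ker\varphi_1\subset B(a,b)$. In the second, $\varphi_2$ is the only map entering $M(a,b)$, so $K(a,b)\subset\im\varphi_2$. Now (\ref{f1}) shows that $(R/B)(a,b)$ embeds in $(K/Z)(a+1,b)$, and (\ref{f2}) shows that $(K/Z)(a,b)$ is a quotient of $(R/B)(a,b-1)$.

Iterating, we find that $(K/Z)(a,b)$ is a subquotient of $M(a+i,b-i)$ for all $i\ge0$. But $h(a+i,b-i)\to\infty$. Hence $K(a,b)=Z(a,b)$ and $R(a,b)=B(a,b)$ for $a>b$.

For $a=b$, (\ref{f2}) now gives $K(a,a)\cap\im\varphi_2=Z(a,a)$. By Lemma \ref{coh}, $K(a,a)$ maps onto the one-dimensional cohomology of the complex with $p=a$. The kernel lies in $\im\varphi_2$ and contains the non-trivial simple module $Z(a,a)$. So $K(a,a)/Z(a,a)\cong\C$.

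Finally, by (\ref{f1}) and (\ref{f2}), the map $(\varphi_1,\varphi_2)$ embeds $R(a,b)/K(a,b)$ in $Z(a+1,b)\oplus Z(a,b+1)$, and the image projects onto both summands. These are non-isomorphic, so the map is onto. By Step 2, $M(a,b)/R(a,b)\cong Z(a+1,b+1)$.
\end{proof}

\section{$W(m+1,n)$-modules of the highest weight type}

In characters, let $q$ record the energy and let $\zeta_l$ record the eigenvalue of $\xi_l\,\pd/\pd\xi_l$. For $\mu\in\lambda+\Z^m$, we write $\ch_\mu$ for the character of the subspace where $d_i=\mu_i$, $1\le i\le m$. The factor $\F\otimes t^\lambda\A$ contributes
$$\Pi=\prod_{j\ge1}\frac{\prod_{l=1}^n(1+\zeta_lq^{j-1})(1+\zeta_l^{-1}q^j)}{(1-q^j)^{2m}}.$$
If $Y$ is a weight module, then by the definition of $\G(Y,p)$ the character of $\G^k(Y,p)$ is the coefficient of $w^k$ in
$$q^{\frac{\kappa p(p+1)}2-pk}(\zeta_1\cdots\zeta_n)^p\Big(\sum_iw^i\ch Y^i\Big)\prod_{j\ge1}\frac{(1+wq^j)^m(1+w^{-1}q^j)^m}{\prod_l(1-w\zeta_lq^j)(1-w^{-1}\zeta_l^{-1}q^j)}.$$

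\begin{theorem}\label{char}
\textup{(a)} For finite-dimensional $V$, we have $\ch_\mu\Tch(V,h,\lambda)=\Pi\,\ch S(V,h)$.

\textup{(b)} Let $(m,n)\ne(0,2)$, and let $U=Y^k$ be a non-trivial weight de Rham module. Then
$$\ch_\mu Z(U,p,\lambda)=\sum_{i\ge1}(-1)^{i-1}\big(\Pi\,\ch\G^{k-i}(Y,p)-\delta_{\mu,0}\dim\mathcal H^{k-i}\big),$$
with $\dim\mathcal H^{k-i}$ given by Lemma \ref{coh}.

\textup{(c)} Let $(m,n)=(0,2)$. Then
$$\ch Z(a,b)=\sum_{a'\ge a\ge b'\ge b}(-1)^{a'+b'-a-b}\big(\Pi\,\ch S(a',b')-\delta_{a',b'}\big),$$
where $\ch S(a,b)=\ch\G^{a-b}(Y_+,b)-\ch\G^{a-b+2}(Y_+,b-1)$.
\end{theorem}

\begin{proof}
Part (a) is clear. Consider the operator $-d_0+p\sum_l\xi_l\,\pd/\pd\xi_l$ on the complex for $(Y,p)$. As a space, the complex is the tensor product of $t^\lambda\A\otimes Y$ with a free supercommutative algebra. The even generators of this algebra have positive eigenvalues, and only finitely many generators have eigenvalues below any given bound. The operator takes finitely many values on $t^\lambda\A\otimes Y$, and $Y$ has finite-dimensional weight spaces for the $\xi_l\,\pd/\pd\xi_l$ by (\ref{wt}). Hence each weight space of the whole complex is finite-dimensional. So the sum in (b) converges, and so does the sum in (c), whose terms come from the complex with $p=a$.

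Part (b) follows from $\ch\mathcal C^j=\ch Q\mathcal C^{j-1}+\ch\mathcal H^j+\ch Q\mathcal C^j$. For (c), substitute the composition factors from Theorem \ref{W12} into the right side. The sum over $a'$ telescopes to $(-1)^{b'-b}\big(\ch Z(a,b')+\ch Z(a,b'+1)\big)$. The sum over $b'$ then telescopes to $\ch Z(a,b)$, since $Z(a,a+1)=0$. The formula for $\ch S(a,b)$ follows from (\ref{dec}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $M$ be a non-trivial simple strong Harish-Chandra module that is not a quotient of a tensor module. By \cite[Theorem 1]{BFIK}, it is a twist of $L(T)$, where $T$ is a simple quotient of some $T(V,h,\lambda)$ with $V$ simple and finite-dimensional. Since $T(V,h,\lambda)$ is the top of $\Tch(V,h,\lambda)$, the module $L(T)$ is a subquotient of $\Tch(V,h,\lambda)$. If the latter is not exceptional, then $L(T)$ is of type (1) by Theorem \ref{generic}. Otherwise it is of type (2) by Theorem \ref{exact}, or of type (3) by Theorem \ref{W12}.

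The same three theorems show that the listed modules are simple. They are strong Harish-Chandra modules, because $S(V,h)$ has finite-dimensional energy spaces when $\dim V<\infty$. The last assertion holds because Theorems \ref{generic} and \ref{exact} make no assumption on the dimensions of $V$ and $U$.
\end{proof}

\begin{remark}
Let $V$ be an infinite-dimensional simple $\g$-module on which the $\xi_l\,\pd/\pd\xi_l$ act diagonally with finite-dimensional joint eigenspaces. Then $\Tch(V,h,\lambda)$ has finite weight multiplicities for the full Cartan subalgebra of $\V$. So Theorem \ref{main} also produces simple Harish-Chandra modules that are not strong.
\end{remark}

\end{document}
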